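\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\diam}{\mathop{\rm diam}}

\begin{document}

\title{On tame and wild surface attractors and repellers on $n$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \sloppy

\begin{abstract}
Let $\mathcal{B}$ be an $(n-1)$-dimensional attractor of an $A$-diffeomorphism of a closed $n$-manifold. We prove the following.

1) If $\mathcal{B}$ lies in a countable union of topological hypersurfaces, then it is a closed manifold.

2) If $\mathcal{B}$ is locally connected and its stable manifolds are two-dimensional, then it is a union of tame tori, on which a power of the diffeomorphism is conjugate to Anosov automorphisms.

3) Tameness fails for every greater dimension of the stable manifolds. In particular, for each $n\geq 4$ there is a $C^1$-open set of $A$-diffeomorphisms of $T^n$ with an attractor that is homeomorphic to $T^{n-1}$ and is wild at every point.
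\end{abstract}

\section{Introduction}

Hyperbolicity can restrict the topology of an invariant set severely. The model result is the theorem of Franks \cite{Franks} and Newhouse \cite{Newhouse}, by which Anosov diffeomorphisms of codimension one are conjugate to automorphisms of tori. Here we study basic sets of codimension one and the way they lie in the ambient manifold. For standard notions we refer to \cite{Robinson}.

Let $f$ be an {\it $A$-diffeomorphism} of a closed $n$-manifold $M^n$. This means that the non-wandering set is hyperbolic and is the closure of the periodic points. The non-wandering set is then a finite union of transitive {\it basic sets} \cite{Smale}. A basic set $\mathcal{B}$ has {\it type} $(s,u)$ if its stable and unstable manifolds have dimensions $s$ and $u$. It is an {\it attractor} if $\mathcal{B}=\bigcap_{j\geq 0}f^j(U)$ for a closed neighborhood $U$ with $f(U)\subset {\rm int}\,U$, and a {\it repeller} if it is an attractor of $f^{-1}$. By Plykin \cite{Plykin}, a basic set of topological dimension $n-1$ is an attractor or a repeller, so it is enough to consider attractors.

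\begin{defi}
A basic set is a {\it surface basic set} if it is contained in a closed $(n-1)$-manifold topologically embedded in $M^n$.
\end{defi}

We do not require this supporting manifold to be invariant.

\begin{defi}
An $(n-1)$-manifold $S\subset M^n$ is {\it locally flat} at $x\in S$ if $x$ has a neighborhood $U$ such that $(U,U\cap S)$ is homeomorphic to $(\R^n,\R^{n-1})$. Otherwise $S$ is {\it wild} at $x$. It is {\it tame} if it is locally flat at all points.
\end{defi}

Grines, Medvedev and Zhuzhoma \cite{GMZ} proved that a two-dimensional basic set lying in an invariant surface in a 3-manifold is a union of tame tori, and that a power of $f$ acts on each torus as an Anosov automorphism, up to conjugacy. These tori need not be smooth \cite{KMY}. Brown \cite{Brown} removed the supporting surface: a two-dimensional attractor in a 3-manifold is either such a union of tori or an expanding attractor, which is locally the product of $\R^2$ and a Cantor set. He also proved, for any $n$, that a locally connected mixing attractor with $u=1$ is a torus on which $f$ is conjugate to an Anosov automorphism. Barinova, Grines, Pochinka and Zhuzhoma \cite{BGPZ} obtained the last conclusion for mixing attractors in orientable manifolds with $n>3$ in two cases: the attractor has dimension $n-1$ and $u=1$, or it has dimension $u+1$ and lies in an invariant closed $(u+1)$-manifold. These results for $n>3$ describe the attractor itself, and not its embedding.

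Our first theorem contains both theorems of \cite{GMZ} as the case $n=3$. Its second part needs no supporting manifold.

\begin{thm}\label{tame}
Let $\mathcal{B}$ be an $(n-1)$-dimensional attractor of type $(s,u)$ of an $A$-diffeomorphism $f:M^n\to M^n$.

1) If $\mathcal{B}$ lies in a countable union of topologically embedded closed $(n-1)$-disks, in particular if it is a surface basic set, then it is a closed topological $(n-1)$-manifold.

2) If $\mathcal{B}$ is locally connected, then $s\geq 2$. If moreover $s=2$, then for some $k\geq 1$ the set $\mathcal{B}$ is a disjoint union of $k$ tame tori $T^{n-1}$, and the restriction of $f^k$ to each of them is conjugate to an Anosov automorphism.
\end{thm}

One might expect a surface basic set to be tame whatever its type. Wild invariant spheres occur for Morse--Smale diffeomorphisms \cite{Pixton}, \cite{BoGr}, but they are not hyperbolic sets. Our second and main theorem shows that the expectation is false.

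\begin{thm}\label{wild}
Let $n\geq 4$, and let $\A$ be an Anosov automorphism of $T^{n-1}$ that has a two-dimensional stable space and preserves its orientation. There is an $\Omega$-stable $C^\infty$ $A$-diffeomorphism $f$ of $T^n$ with an attractor $\Lambda$ of type $(3,n-3)$ such that:

1) $\Lambda$ is homeomorphic to $T^{n-1}$, and $f|_\Lambda$ is conjugate to $\A$;

2) $\Lambda$ is wild at every point.

Every diffeomorphism $C^1$-close to $f$ has an attractor with the same properties. Everywhere wild attracting tori of codimension one also exist for each type $(s,u)$ with $s\geq 4$, $u\geq 2$.
\end{thm}

Anosov automorphisms of every type $(a,b)$ with $a,b\geq 1$ exist: take the companion matrices of the polynomials $x^d-x^{d-1}-\dots-1$, their inverses, and direct sums of these. Squaring gives the orientation condition. So the two theorems determine the range of the tameness theorem in terms of either dimension.

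\begin{cor}
The assertion that every $(n-1)$-dimensional surface attractor is tame is true for $n=3$ and false for each $n\geq 4$. For attractors with $s$-dimensional stable manifolds it is true for $s=2$ and false for each $s\geq 3$.
\end{cor}

Adding Brown's theorem for $u=1$, we get the following.

\begin{cor}
A locally connected three-dimensional attractor in a closed 4-manifold is a union of 3-tori, on which a power of $f$ is conjugate to Anosov automorphisms. Either its type is $(2,2)$ and the tori are tame, or its type is $(3,1)$ and they may be wild at every point.
\end{cor}

The paper \cite{GMZ} recalls a question of Smale \cite[p.~785]{Smale}: can a basic set of codimension one be neither a compact submanifold nor locally the product of a Euclidean space and a Cantor set? If submanifolds are understood to be locally flat, then the answer is negative for $n=3$ by \cite{Brown} and \cite{GMZ}, and theorem \ref{wild} gives a positive answer for every $n\geq 4$. If a submanifold means any subset homeomorphic to a manifold, we do not settle the question; corollary 2 treats only the locally connected sets in dimension four. We also leave open whether wild tori of type $(s,1)$ exist for $s\geq 4$. Finally, an algebraic description of surface attractors of all types would include the classification of transitive Anosov diffeomorphisms, as products with a north--south map of the circle show.

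The proof of theorem \ref{wild} inserts Pixton's diffeomorphism \cite{Pixton}, in the form given by Bonatti and Grines \cite{BoGr}, into the stable manifold of one fixed point. The surgery is modelled on Smale's construction of DA-diffeomorphisms. The use of an invariant measure to continue holonomy in lemma \ref{line} follows an idea found in \cite{Hiraide} and \cite{Brown}.

\section{Proof of theorem \ref{tame}}

The theorem is the combination of lemmas \ref{manifold}, \ref{ulc} and \ref{torus} below.

The attractor $\mathcal{B}$ is a disjoint union of $k$ mixing attractors of $f^k$, permuted cyclically by $f$. We fix one of them, $\Lambda$, and write $f$ for $f^k$. Let $B$ be the basin of $\Lambda$ and put $K(x)=\Lambda\cap W^s(x)$. The sets $W^s(x)\cong\R^s$ and $K(x)$ always carry the leaf topology. Distances in stable and unstable manifolds are the intrinsic ones for an adapted metric. Thus $f$ contracts local stable manifolds, and $f^{-1}$ contracts unstable manifolds, by a factor $\lambda<1$. We use the following known facts (see \cite{Robinson} and \cite[Section 2]{Brown}).

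(a) For $x\in\Lambda$, both $W^u(x)$ and $K(x)$ are dense subsets of $\Lambda$. In particular $\Lambda$ and $B$ are connected. The set $K(x)$ is not compact, since otherwise the diameters of the dense sets $f^j(K(x))$ would tend to zero.

(b) Every point of $\Lambda$ is the center of a {\it box}. This is a neighborhood with continuous coordinates $(v,w)\in\R^u\times\R^s$ in which the sets $v={\rm const}$ are local stable manifolds. In the central part of the box, $\Lambda$ coincides with $\{(v,\varphi_v(a)):a\in K_0\}$. Here $K_0\subset\R^s$ is compact, $\varphi_v$ is a continuous family of embeddings of $K_0$, and each graph $v\mapsto\varphi_v(a)$ lies in an unstable manifold. The maps $\varphi_{v'}\varphi_v^{-1}$ are the {\it local holonomies}.

(c) The sets $K(x)$ carry a measure $\mu$ that is finite on compact sets, positive on nonempty open sets, invariant under local holonomies, and multiplied by a constant under $f$ (Ruelle and Sullivan \cite{RS}).

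Fix $\varepsilon>0$ much smaller than a Lebesgue number of a finite cover of $\Lambda$ by central parts of boxes. A forward iterate takes any compact set $Z\subset K(x)$ into a box. So $Z$ can be pushed by holonomy along any sufficiently short unstable path starting in $Z$. We call a succession of such pushes a {\it motion} of $Z$, and the paths described by the points of $Z$ its {\it tracks}.

If $Z\subset K(x)$ is a continuum with more than one point, its {\it level} $\ell(Z)$ is the least integer $j$ with $\diam f^j(Z)\leq\varepsilon$. Thus $\ell(f^{-1}Z)=\ell(Z)+1$, and continua of level $0$ have diameters bounded away from zero. If $Z$ is covered by $m$ sets of diameter at most $2\varepsilon$, then $\diam f^j(Z)\leq 2m\varepsilon\lambda^j$ for $j\geq 0$. Hence
\begin{equation}\label{level}
\ell(Z)\ \mbox{ is bounded above in terms of $m$ alone.}
\end{equation}

\begin{lm}\label{manifold}
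If $\Lambda$ lies in a countable union of closed $(n-1)$-disks, then it is an $(n-1)$-manifold.
\end{lm}
{\it Proof.} Let $O$ be a nonempty open subset of $\Lambda$. Every unstable manifold meets $O$, so by (b) every point of $\Lambda$ has a neighborhood homeomorphic to an open subset of $O$. The sum theorem for dimension then gives $\dim O=n-1$.

By the Baire theorem we can choose $O$ inside one of the disks. Having dimension $n-1$, it contains a nonempty open subset $O'$ of the interior of that disk \cite[Theorem IV.3]{HW}. The set $O'$ is an $(n-1)$-manifold, and it is open in $O$, hence in $\Lambda$. It remains to apply the first observation to $O'$. $\Box$

\medskip
For the rest of this section $\Lambda$ is locally connected.

\begin{lm}\label{ulc}
For each $\varepsilon'>0$ there is $\delta>0$ such that, for all $x\in\Lambda$, any two points of $K(x)$ at distance at most $\delta$ are joined in $K(x)$ by an arc of diameter less than $\varepsilon'$. The set $K(x)$ is connected and has empty interior in $W^s(x)$, and $s\geq 2$.
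\end{lm}
{\it Proof.} By (b), $K(x)$ is locally connected. It is locally compact, so it is locally arcwise connected. The uniformity follows because finitely many boxes cover $\Lambda$ and their holonomies are uniformly continuous. Any two points of $K(x)$ become $\delta$-close under iteration, so $K(x)$ is connected. An interior point would give $\dim\Lambda=n$ by (b). Finally, an infinite connected subset of a line has interior points, so $s\neq 1$. $\Box$

\medskip
From now on $s=2$. A {\it gap} is a component of $W^s(x)\setminus K(x)$. It is {\it bounded} if its closure in the plane $W^s(x)$ is compact. Since $K(x)$ is connected, the boundary of a bounded gap $D$ is a continuum, and we put $\ell(D)=\ell(\partial D)$. A bounded gap lies in every closed disk of $W^s(x)$ that contains its boundary.

\begin{lm}\label{gaps}
1) Let $D$ be a bounded gap with $\diam\partial D\leq\varepsilon$, and let $z_t$ be a path in $B\setminus\Lambda$ of diameter at most $\varepsilon$ with $z_0\in D$. Then the gaps containing the points $z_t$ are bounded, and their boundaries form a motion of $\partial D$ within one box.

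2) There is a compact set $F\subset B\setminus\Lambda$ that meets every bounded gap of level $0$.
\end{lm}
{\it Proof.} 1) The gap and the path lie in the central part of a box. Write $z_t=(v_t,w_t)$ and identify $\R^2$ with $\mathbb{C}$. We use Borsuk's criterion \cite{Kur}: a compact set $Z\subset\mathbb{C}$ separates two points $a,b\notin Z$ if and only if the map $\zeta\mapsto(\zeta-a)/(\zeta-b)$ from $Z$ to $\mathbb{C}\setminus\{0\}$ is not null-homotopic. For $b=\infty$ one takes $\zeta\mapsto\zeta-a$.

Let $D_t$ be the component of $\mathbb{C}\setminus\varphi_{v_t}(K_0)$ containing $w_t$. It is bounded exactly when $\varphi_{v_t}(K_0)$ separates $w_t$ from $\infty$. A point $\varphi_{v_t}(a)$, $a\in K_0$, is outside $\partial D_t$ exactly when it is separated from $w_t$ by $\varphi_{v_t}(Z)$ for some compact $Z\subset K_0\setminus\{a\}$. By the criterion, neither property depends on $t$. So $D_t$ is bounded and $\partial D_t=\varphi_{v_t}\varphi_{v_0}^{-1}(\partial D)$. Then $D_t$ lies in the central part of the box, and therefore it is the gap containing $z_t$.

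2) Use Euclidean coordinates on local stable manifolds with uniformly bounded distortion. A gap $D$ of level $0$ contains points $a,b$ with $|a-b|\geq 2c$, where $c>0$ does not depend on $D$. Let $\Gamma$ be the circle of radius $c$ about $a$. Suppose that every point of $D$ is within $\eta$ of $K(x)$.

Divide $\Gamma$ into arcs of length at most $\eta$. Replace each division point lying in $D$ by a point of $K(x)$ within $\eta$ of it. On each arc that meets $D$, take the first and the last point in $\overline D$. Each of them either lies in $K(x)$ or has just been replaced by a point of $K(x)$. Replace the part of the arc between them by a small arc in $K(x)$, using lemma \ref{ulc}. If $\eta$ is less than a constant $\eta_0$ independent of $D$, we obtain a loop that misses $D$ and is pointwise within $c/2$ of $\Gamma$. It winds once around $a$ and does not wind around $b$. This is impossible, since $D$ is connected.

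So $D$ contains a point whose distance from $K(x)$ in the stable manifold is at least $\eta_0/2$. By (b), such points cannot accumulate on $\Lambda$. Let $F$ be their closure. $\Box$

\begin{lm}\label{nogaps}
There are no bounded gaps. Consequently $K(x)$ contains no simple closed curve.
\end{lm}
{\it Proof. Step 1. Every component $W$ of $B\setminus\Lambda$ is periodic.} Let $U\subset B$ be a closed neighborhood of $\Lambda$ as in the definition of an attractor. The compact set $\partial U$ meets only finitely many components of $B\setminus\Lambda$. Since $B$ is connected, $f^{-j}(W)$ accumulates on $\Lambda$. For large $j$ it also has points outside $U$, so it meets $\partial U$. Hence the sequence $f^{-j}(W)$ has repetitions.

{\it Step 2. There is $C$ with the following property. The boundary of any bounded gap $D$ of level $0$ can be moved to the boundary of a bounded gap of positive level, with tracks of diameter at most $C$.}

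Choose $k\geq 1$ such that $f^k$ preserves each of the finitely many components of $B\setminus\Lambda$ that meet $F$. Every $z\in F$ is joined to $f^{-k}(z)$ by a path in $B\setminus\Lambda$. Since $F$ is compact, these paths can be chosen to consist of a uniformly bounded number of pieces of diameter at most $\varepsilon$. Take $z\in D\cap F$ and apply lemma \ref{gaps} to the pieces in turn. Stop as soon as a piece ends in a gap whose boundary has diameter greater than $\varepsilon$. This happens at the latest at the end of the path, where the gap is $f^{-k}(D)$. Each track is a union of a bounded number of paths, each lying in a local unstable manifold. This proves the assertion.

{\it Step 3.} Choose $\delta>0$ such that a set of diameter at most $\delta$ has diameter at most $\varepsilon$ after any motion with tracks of diameter at most $\delta$. Suppose that a bounded gap exists. Taking a preimage, we find a bounded gap $D_0$ of level $\ell_0\geq 0$ with $C\lambda^{\ell_0}/(1-\lambda)\leq\delta$.

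Given a bounded gap $D_j$ of level $\ell_j$, apply step 2 to $f^{\ell_j}(D_j)$ and pull the result back. This moves $\partial D_j$ to the boundary of a bounded gap $D_{j+1}$ of level $\ell_{j+1}>\ell_j$, with tracks of diameter at most $C\lambda^{\ell_j}$. Summing, we see that $\partial D_0$ is moved to each $\partial D_j$ with tracks of diameter at most $\delta$. Cover $\partial D_0$ by $m$ closed sets of diameter at most $\delta$. Then every $\partial D_j$ is covered by $m$ sets of diameter at most $\varepsilon$. By (\ref{level}) the levels $\ell_j$ are bounded, a contradiction.

Since $K(x)$ has empty interior, a simple closed curve in $K(x)$ would surround a bounded gap. $\Box$

\begin{lm}\label{line}
Each $K(x)$ is homeomorphic to $\R$.
\end{lm}
{\it Proof.} Call a relatively compact component $H$ of $K(x)\setminus\{a\}$ a {\it hair with base} $a$. It is open in $K(x)$, and $\overline H=H\cup\{a\}$. Let $\delta\leq\varepsilon$ be given by lemma \ref{ulc} for $\varepsilon'=\varepsilon$.

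{\it Step 1. There are no hairs.} Let $H$ be a hair with base $a$. If $b\in H$ is farther than $\varepsilon$ from $a$, then $H$ contains the $\delta$-ball of $K(x)$ about $b$. By (c) and the compactness of $\Lambda$, balls of radius $\delta/2$ have measures bounded away from zero. So the size of a $\delta$-separated set of such points $b$ is bounded in terms of $\mu(H)$. By (\ref{level}), $\ell(\overline H)$ is bounded above in terms of $\mu(H)$.

A motion of $\overline H$ takes $H$ to hairs of the same measure, so their levels remain bounded. The motion can therefore be continued in steps of uniform length along any path in $W^u(a)$. After applying a power of $f$, we may assume that every point of $W^u(a)$ is the base of a hair of diameter at most $\varepsilon$, and that these hairs have the same measure.

The dense leaf $W^u(a)$ meets the $\varepsilon$-ball of $K(x)$ about $x$ in infinitely many points. The hairs based there lie in a set of finite measure. So two of them, $H_1$ and $H_2$, with different bases $a_1$ and $a_2$, intersect. If $a_1\in H_2$ and $a_2\in H_1$, then $H_1\cup H_2$ is compact and open in the connected noncompact set $K(x)$, which is impossible. So we may assume that $a_2\notin H_1$. The connected set $\overline{H_1}$ then lies in $H_2$. The open set $H_2\setminus\overline{H_1}$ is nonempty, since $H_2$ is not compact. Hence $\mu(H_2)>\mu(H_1)$, a contradiction.

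{\it Step 2. There are no simple triods.} If $a$ is the center of a simple triod in $K(a)$, then by holonomy the same is true of every point of $W^u(a)$. So for any $m$ the $\varepsilon$-ball of $K(x)$ about $x$ contains centers $a_1,\dots,a_m$ of triods.

Consider the graph whose vertices are the points $a_i$ and the components of $K(x)\setminus\{a_1,\dots,a_m\}$, each component being joined to its boundary points. By lemma \ref{nogaps} this graph is a tree in which each $a_i$ has degree at least three. So at least $m+2$ components have only one boundary point. By step 1 none of them is relatively compact, and hence each contains a point at distance $3\varepsilon$ from $x$. An arc of $K(x)$ joining two of these points passes through some $a_i$, so the points are $\delta$-separated. For large $m$ this contradicts the compactness of the $3\varepsilon$-ball.

A locally connected continuum that contains no simple triod and no simple closed curve is an arc or a point \cite{Kur}. Therefore $K(x)$ is a connected noncompact 1-manifold, possibly with boundary. A boundary point would lie in a hair. $\Box$

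\begin{lm}\label{torus}
The set $\Lambda$ is a tame torus $T^{n-1}$, and $f|_\Lambda$ is conjugate to an Anosov automorphism.
\end{lm}
{\it Proof.} A connected, locally connected Smale space whose stable leaves are homeomorphic to $\R$ is conjugate to a hyperbolic automorphism of a torus. This is a theorem of Nekrashevych \cite[Theorem 9.1]{Nek}; for orientable $M^n$ one can use \cite{GMZ} and \cite{BGPZ} instead. By lemma \ref{line} it applies to $f|_\Lambda$.

In a box about $x\in\Lambda$ we may now take $K_0$ to be an arc with $x$ in its interior. By the Schoenflies theorem we may assume that $\varphi_0(K_0)$ is a straight segment. We use the following theorem \cite{Yagasaki}: for the embeddings $\varphi$ of an arc in the plane that are close to $\varphi_0$, there are homeomorphisms $H_\varphi$ of the plane, depending continuously on $\varphi$, with $H_\varphi\circ\varphi_0=\varphi$. The homeomorphism $(v,w)\mapsto(v,H_{\varphi_v}(w))$ then takes a piece of a hyperplane onto a neighborhood of $x$ in $\Lambda$. So $\Lambda$ is locally flat at $x$. $\Box$

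\section{Proof of theorem \ref{wild}}

Lemmas \ref{pixton} and \ref{model} provide a local model. Lemmas \ref{attractor}, \ref{axiom} and \ref{nonflat} establish the properties of $f$. The last two assertions of the theorem are proved at the end of the section.

Put $u=n-3$. Write $\R^{n-1}=E^u\oplus E^s$ and $\A=A_u\oplus A_s$, and choose Euclidean norms with $\|A_u^{-1}\|<1$ and $\|A_s\|<1$. Points of $E^u$ are denoted by $v$, and points of $\R^3=E^s\times\R$ by $w=(y,z)$. Put $L(y,z)=(A_sy,z/2)$.

\begin{lm}\label{pixton}
There are a $C^\infty$ diffeomorphism $g$ of $\R^3$, a number $R>1$, and disjoint connected $g$-invariant sets $I$ and $J$ with the following properties.

1) For $|w|\geq R$ we have $g=L$, and there $I$ and $J$ coincide with the positive and the negative $z$-axis respectively. Backward orbits in $I$ tend to $z=+\infty$.

2) The origin is a hyperbolic sink with basin $\R^3\setminus J$. The set $J$ contains a hyperbolic source $\beta$ and a hyperbolic saddle $\sigma$. The backward orbit of any other point of $J$ tends to $\beta$ or to $z=-\infty$.

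3) Near the origin there is a smooth coordinate $\omega$, $|\omega|\leq r$, in which $g(\omega)=\omega/2$. There are a curve $\tilde\kappa\subset\R^3\setminus\{0\}$, invariant under $\omega\mapsto\omega/2$, and a loop $\gamma\subset\{|\omega|\leq r\}$ that is not contractible in $\R^3\setminus(\{0\}\cup\tilde\kappa)$. The part of $\tilde\kappa$ in $\{|\omega|\leq r\}$ lies in $I$, and the backward orbits of the points of $\gamma$ tend to $\beta$.
\end{lm}
{\it Proof.} Consider $h(\omega)=\omega/2$ on $S^3=\R^3\cup\{\beta\}$, where $\beta$ is the point at infinity. The orbit space $V=(\R^3\setminus\{0\})/h$ is $S^2\times S^1$. Mazur \cite{Mazur} found a smooth knot $\kappa\subset V$ that represents a generator of $\pi_1(V)$ and has a surgery yielding a homology sphere that is not simply connected. Hence $\pi_1(V\setminus\kappa)$ is not abelian. Let $\tilde\kappa$ be the preimage of $\kappa$; it is a Fox--Artin arc \cite{FoxArtin} without its endpoints. The infinite cyclic cover $\R^3\setminus(\{0\}\cup\tilde\kappa)$ of $V\setminus\kappa$ is not simply connected.

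Let $Q$ be the preimage of a closed tubular neighborhood of $\kappa$. Choose coordinates $(\xi,t)\in D^2\times\R$ on $Q$, where $D^2$ is the unit disk, so that $\tilde\kappa=\{\xi=0\}$ and $h(\xi,t)=(\xi,t+1)$. Choose a noncontractible loop $\gamma$ outside $Q$. Applying powers of $h$, we can put it as close to $0$ as we wish.

On $Q$ consider a smooth vector field $X=a\,\partial_t+b\,\xi\cdot\partial_\xi$ such that:

(i) $a$ and $b$ are functions of $(|\xi|^2,t)$, and $b\geq 0$ has compact support in the interior of $Q$;

(ii) $b=\log 2$ on the set $\{|\xi|\leq 1/2,\ |t|\leq 2\}$, and $a=1$ outside this set;

(iii) the only zeros of $a(0,t)$ are $t=-1$ and $t=0$, both are simple, and $a=t\log 2$ near the point $(0,0)$.

\noindent
Then $\sigma=(0,-1)$ is a hyperbolic saddle and $\alpha=(0,0)$ is a source. The function $|\xi|$ does not decrease along orbits. A bounded forward orbit off the axis would have a limit set on which $b=0$, and hence $a=1$, which is impossible. So $t\to+\infty$ along all orbits except those in $\{\xi=0,\ t\leq 0\}$.

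Let $G$ be the time-one map of $X$ on $Q$, and put $G=h$ outside $Q$. This is a diffeomorphism of $S^3$, equal to $h$ near $0$ and $\beta$. It is Pixton's diffeomorphism. Put
$$I=\{\xi=0,\ t>0\},\qquad J=\{\xi=0,\ t<0\}\cup\{\beta\}.$$
The basin of $0$ is the complement of $J\cup\{\alpha\}$. Backward orbits in $I$ tend to $\alpha$, those in $J\setminus\{\sigma\}$ tend to $\alpha$ or $\beta$, and those starting on $\gamma$ tend to $\beta$. For small $r$, the part of $\tilde\kappa$ in $\{|\omega|\leq r\}$ lies in $I$.

We now send $\alpha$ to infinity. Near $\alpha$ we have $G(\xi,t)=(2\xi,2t)$. By the disk theorem, the inversion $(y,z)=(\xi,t)/(|\xi|^2+t^2)$ extends from a punctured neighborhood of $\alpha$ to a diffeomorphism $S^3\setminus\{\alpha\}\to\R^3$. We may assume that it takes the sink to the origin. It turns $G$ into a diffeomorphism $g_*$ of $\R^3$. For some $R_0$ and all $|w|\geq R_0$ we have $g_*(w)=w/2$, and there $I$ and $J$ are the two halves of the $z$-axis. We take $R_0$ so large that the image of $S^3\setminus Q$ lies in $\{|w|<R_0\}$.

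Join ${\rm Id}/2$ to $A_s$ by a smooth path of matrices $B_\tau$, $0\leq\tau\leq 1$, with positive determinant and norm less than one. Put $g=g_*$ for $|w|\leq R_0$, and $g(w)=(B_{\tau(|w|)}y,z/2)$ for $|w|\geq R_0$. Here $\tau(x)=0$ near $R_0$, $\tau(x)=1$ for large $x$, and $x\tau'(x)$ is uniformly small. Then $g$ is a proper local diffeomorphism of $\R^3$, hence a diffeomorphism. It agrees with $g_*$ on $I\cup J$ and on the forward invariant ball $|w|\leq R_0$, and every forward orbit enters this ball. So $g$ has all the required properties. $\Box$

\medskip
By Cerf's theorem \cite{Cerf}, every compactly supported diffeomorphism of $\R^3$ is smoothly isotopic to the identity with compact support. Apply this to $L^{-1}g$ and enlarge $R$ if necessary. We get a smooth family of diffeomorphisms $g_v$ of $\R^3$, $v\in E^u$, such that
$$g_v=g\ \mbox{ for } |v|\leq 1,\qquad g_v(w)=Lw\ \mbox{ if } |v|\geq 2 \mbox{ or } |w|\geq R.$$
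Each $g_v$ maps the ball $|w|\leq R$ into itself. Put $\Phi(v,w)=(A_uv,g_v(w))$.

\begin{lm}\label{model}
There are a continuous map $(v,y)\mapsto j_v(y)\in\R^3$ and numbers $\eta\in(0,1/2)$, $k_0\geq 1$ such that:

1) $g_v\circ j_v=j_{A_uv}\circ A_s$ and $j_0(0)=0$; moreover $j_v=j_0$ for $|v|\leq 1$, and $j_v(y)=(y,0)$ for $|y|\geq R$;

2) $\Delta(v)=\sup_y|j_v(y)-(y,0)|$ is at most $2R$ and tends to $0$ as $|v|\to\infty$;

3) the derivative of $\Phi^{k_0}$ in the $w$-direction has norm at most $1/2$ at $(v,w)$, provided that $|v|\geq 1$ or that $w$ is within $\eta$ of $K_*=j_0(E^s)$.
\end{lm}
{\it Proof.} For $y\neq 0$ put $j_0(y)=g^k(A_s^{-k}y,0)$, where $k\geq 0$ is so large that $|A_s^{-k}y|\geq R$. This does not depend on $k$. Put $j_0(0)=0$. The compact annulus $\{z=0,\ R\leq|y|\leq R\|A_s^{-1}\|\}$ misses $J$, so its iterates tend to $0$ uniformly. Hence $j_0$ is continuous, $K_*$ lies in the basin of $0$, and $g\circ j_0=j_0\circ A_s$. For any $v$ choose $k\geq 0$ with $|A_u^{-k}v|\leq 1$ and put
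$$j_v=g_{A_u^{-1}v}\circ\dots\circ g_{A_u^{-k}v}\circ j_0\circ A_s^{-k}.$$
Again the choice of $k$ does not matter, and 1) follows.

Since the ball $|w|\leq R$ is mapped into itself, $|j_v(y)|\leq R$ for $|y|\leq R$. So $\Delta\leq 2R$. For $|v|\geq 2$ we have $\Delta(A_uv)\leq\|L\|\Delta(v)$. This gives 2).

Choose $\eta$ so that the closed $\eta$-neighborhood of $K_*\cap\{|w|\leq R+1\}$ lies in the basin of $0$. A $g$-orbit starting within $\eta$ of $K_*$ follows $L$, and stays within $\eta$ of $K_*$, until it enters this compact neighborhood. Since $0$ is a hyperbolic sink, $\|Dg^k(w)\|\leq C\theta^k$ for all such $w$ and all $k\geq 0$, with fixed $C$ and $\theta<1$.

The sequence $g_v,g_{A_uv},g_{A_u^2v},\dots$ consists of copies of $g$, then a uniformly bounded number of maps with uniformly bounded derivatives, and then copies of $L$. If $|v|\geq 1$, the first group may be taken empty. In both cases of 3), the $w$-derivative of $\Phi^k$ therefore decays at a uniform exponential rate. $\Box$

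\medskip
We now construct $f$. Choose a large number $\rho$, and then a much larger number $N$; the conditions on them will appear below. Put $T=\R^{n-1}/N\mathbb{Z}^{n-1}$ and $M=T\times(\R\cup\{\infty\})\cong T^n$, and let $f_0(x,z)=(\A x,z/2)$. The coordinates $(v,y,z)$ are valid for $|v|,|y|<cN$ and all $z\in\R$, where $c>0$ does not depend on $N$. Define
$$f=\Phi\ \mbox{ on } \Pi=\{|v|\leq 2,\ |w|\leq R\},\qquad f=f_0\ \mbox{ outside }\Pi.$$
This is a $C^\infty$ diffeomorphism of $M$.

Identify $T$ with $T\times\{0\}$. The group $\R^3=E^s\times\R$ acts on $T\times\R$ by translations $q\mapsto q+w$, and we call its orbits {\it leaves}. The map $f$ takes leaves to leaves, and its derivative along them is bounded independently of $N$.

Let $\chi:E^u\to[0,1]$ be continuous, equal to $1$ for $|v|\leq\rho$ and to $0$ for $|v|\geq 2\rho$. Put $P=\{|v|\leq 2\rho,\ |y|\leq R\}\subset T$. Define a continuous map $i:T\to T\times\R$ by
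$$i(x)=x+\chi(v)\bigl(j_v(y)-(y,0)\bigr)\ \mbox{ for } x=(v,y)\in P,\qquad i(x)=x\ \mbox{ otherwise}.$$
The set $\mathcal{U}=\{i(x)+w: x\in T,\ |w|<\eta\}$ is open, because $i$ preserves the local coordinate $v$.

\begin{lm}\label{attractor}
There is an embedding $e:T\to T\times\R$, homotopic to the inclusion, with $f\circ e=e\circ\A$. Its image $\Lambda$ is a hyperbolic attractor of type $(3,u)$. It lies in $\{|z|<3R\}$, and its basin contains $\mathcal{U}$.
\end{lm}
{\it Proof.} We have $f(i(x))=i(\A x)+\zeta(x)$ with $\zeta(x)\in\R^3$. If neither $x$ nor $\A x$ is in $P$, then $\zeta(x)=0$. Otherwise $x=(v,y)$ lies in the chart. If $|v|\leq\rho/\|A_u\|$, then $\zeta(x)=0$ by lemma \ref{model}. For larger $|v|$ the map $f$ is linear, and $|\zeta(x)|\leq\Delta(v)+\Delta(A_uv)$. So $\delta=\sup|\zeta|$ tends to zero as $\rho\to\infty$.

Next, the derivative of $f^{k_0}$ along the leaves has norm at most $1/2$ at every point $i(x)+w$ with $|w|\leq\eta$. Indeed, if the orbit segment of length $k_0$ misses $\Pi$, this derivative is $L^{k_0}$, to which part 3) of lemma \ref{model} applies with $|v|\geq 2$. Otherwise, for large $N$, the whole segment lies in the chart and is an orbit segment of $\Phi$. Then $x=(v,y)$, where either $|v|\geq 1$ or $i(x)=(v,j_0(y))$. So part 3) applies again.

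For a continuous map $\psi:T\to\R^3$ define $S\psi$ by
$$f\bigl(i(x)+\psi(x)\bigr)=i(\A x)+(S\psi)(\A x).$$
In the supremum norm, $S$ is Lipschitz with a constant independent of $\rho$ and $N$, and $\|S0\|=\delta$. Hence $\|S^{k_0}0\|\leq C_1\delta$ with $C_1$ independent of $\rho$ and $N$. The map $S^{k_0}$ is $1/2$-Lipschitz on the ball $\|\psi\|\leq\eta$. For small $\delta$ it maps this ball into its interior and has a unique fixed point $\psi$ there, with $\|\psi\|\leq 2C_1\delta$. For small $\delta$, the map $S\psi$ is also a fixed point of $S^{k_0}$ in this ball. So $S\psi=\psi$, and $e=i+\psi$ satisfies $f\circ e=e\circ\A$.

The map $e$ moves points along leaves by at most $2R+\eta$. So it is homotopic to the inclusion, and its image lies in $\{|z|<3R\}$. If $e(x)=e(x')$, then $\A^kx$ and $\A^kx'$ are at distance at most $4R+2\eta$ for all $k\in\mathbb{Z}$. The expansivity constant of $\A$ on $T$ is proportional to $N$. For large $N$ we conclude that $x=x'$.

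Over $\Lambda$, the tangent bundle of the leaves is invariant and uniformly contracted, and the quotient bundle is expanded by $A_u$. So $\Lambda$ is hyperbolic of type $(3,u)$. Finally, $f^{k_0}$ maps the closed $\eta$-ball of the leaf about $i(x)$ into the open $\eta$-ball about $i(\A^{k_0}x)$, contracting distances by the factor $1/2$. Hence the neighborhood $\mathcal{U}$ of $\Lambda$ is attracted uniformly to $\Lambda$, and $\Lambda$ is an attractor. $\Box$

\medskip
The origin $p=i(0)$ of the chart is a fixed point in $\mathcal{U}$, so $p\in\Lambda$. Put $\Lambda_\infty=T\times\{\infty\}$. This is a transitive hyperbolic repeller. We regard $J$, $\sigma$ and $\beta$ as lying in the leaf $v=0$ of the chart, where $f(J)=J$.

\begin{lm}\label{axiom}
The basin of $\Lambda$ is $M\setminus(J\cup\Lambda_\infty)$. The map $f$ is an $\Omega$-stable $A$-diffeomorphism with basic sets $\Lambda$, $\Lambda_\infty$, $\sigma$ and $\beta$.
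\end{lm}
{\it Proof.} Points of $J\cup\Lambda_\infty$ are not attracted to $\Lambda$. Indeed, $\Lambda_\infty$ is invariant, and forward orbits in $J$ tend to $\sigma$ or $\beta$. These two fixed points are not in $\Lambda$, whose only fixed point in $\Pi$ is $p$ when $N$ is large. Consider the forward orbit of a point outside $J\cup\Lambda_\infty$.

If it meets $\Pi$ at a point $(0,w)$, then $w\notin J$, and the orbit tends to $p$.

Suppose that it meets $\Pi$ at a point with $v\neq 0$. Then $|v|$ grows, while $|w|\leq R$ continues to hold. From the moment when $|v|\geq 2$, the coordinate $w$ is contracted by $L$. If $\rho$ is large, then $|w|<\eta$ at the first moment when $|v|\geq 2\rho$. At that moment $i(v,0)=(v,0)$, so the point is in $\mathcal{U}$.

If the orbit never meets $\Pi$, it is an orbit of $f_0$ and $z\to 0$. Its projection to $T$ cannot remain in $P$ from some time on, since it would then tend to $0$ and the orbit would enter $\Pi$. As $i(x)=x$ outside $P$, the orbit enters $\mathcal{U}$.

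This proves the first assertion. The points of $J$ other than $\sigma$ and $\beta$ have backward orbits tending to the source $\beta$ or to the repeller $\Lambda_\infty$, so they are wandering. The non-wandering set is therefore the union of the four listed transitive hyperbolic sets. There is only one saddle among them, and it has no homoclinic points, so there are no cycles. Smale's $\Omega$-stability theorem \cite{Robinson} applies. $\Box$

\begin{lm}\label{nonflat}
The torus $\Lambda$ is wild at every point.
\end{lm}
{\it Proof.} Let $W^\pm$ be the component of $(T\times\R)\setminus\Lambda$ that contains $\{\pm z\geq 3R\}$. These components are different, because $e$ is homotopic to the inclusion and so meets every path from one end to the other. Each of them is $f$-invariant. The connected set $J$ misses $\Lambda$ and reaches $z=-\infty$, so $\beta\in W^-$.

On $O=\{|v|\leq 1,\ |\omega|\leq r\}$ we have $f(v,\omega)=(A_uv,\omega/2)$. We claim that, for $(v,\omega)\in O$ and $k\geq 0$,
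\begin{equation}\label{sides}
\omega=0\ \Rightarrow\ (v,\omega)\in\Lambda,\qquad
\omega\in\tilde\kappa\ \Rightarrow\ (v,\omega)\in W^+,\qquad
\omega\in 2^{-k}\gamma\ \Rightarrow\ (v,\omega)\in W^-.
\end{equation}
The first implication holds because $W^u(p)\subset\Lambda$. In the other two cases the backward orbit of the point is $(A_u^{-j}v,g^{-j}w)$, and it stays in the chart. By lemma \ref{pixton} it tends to $z=+\infty$ in the second case and to $\beta$ in the third. The invariance of $W^\pm$ proves the claim.

Suppose that $\Lambda$ is locally flat at a point $(v_0,0)$ with $|v_0|<1$. This point then has a neighborhood $U\subset O$ with $(U,U\cap\Lambda)\cong(\R^n,\R^{n-1})$. For large $k$ the loop $\{v_0\}\times 2^{-k}\gamma$ lies in $U\setminus\Lambda$. It is contractible in its component of $U\setminus\Lambda$, which is an open half-space. By (\ref{sides}) this component lies in $W^-$, and so contains no point with $\omega\in\{0\}\cup\tilde\kappa$. Projecting the homotopy to the coordinate $\omega$, we contract $2^{-k}\gamma$ in $\R^3\setminus(\{0\}\cup\tilde\kappa)$. This set is invariant under multiplication by $2^k$, so $\gamma$ is contractible in it as well. This contradicts lemma \ref{pixton}.

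The set of wild points is closed and invariant, and it contains a local unstable manifold of $p$. So it contains the closure of $W^u(p)$, which is $\Lambda$. $\Box$

\medskip
{\it End of the proof of theorem \ref{wild}.} Let $f'$ be $C^1$-close to $f$. By $\Omega$-stability, $f'$ has an attractor $\Lambda'$ and a repeller $\Lambda'_\infty$. They are the images of $\Lambda$ and $\Lambda_\infty$ under a conjugacy close to the inclusion. Let $W'^{\pm}$ be the components of $M\setminus(\Lambda'\cup\Lambda'_\infty)$ that contain the tori $z=\pm 3R$. They are different and $f'$-invariant. Any given compact subset of $W^\pm$ lies in $W'^{\pm}$, together with a fixed neighborhood, when $f'$ is close enough to $f$.

Since $f$ is linear and hyperbolic on $O$, the Hartman--Grobman theorem gives an embedding $H:O\to M$, close to the inclusion, with $H\circ f=f'\circ H$ on $O\cap f^{-1}(O)$. We check (\ref{sides}) for $f'$ in the coordinates given by $H$. The first implication holds because the fixed point $H(p)$ and its unstable manifold lie in $\Lambda'$. The other two hold, by closeness, on the compact sets
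$$\{|v|\leq 1\}\times\bigl(\tilde\kappa\cap\{r/2\leq|\omega|\leq r\}\bigr),\qquad \{|v|\leq 1\}\times\gamma.$$
All the remaining points in (\ref{sides}) are forward iterates, within $O$, of points of these sets. So (\ref{sides}) holds, and the proof of lemma \ref{nonflat} shows that $\Lambda'$ is wild at every point.

Finally, let $s\geq 4$ and $u\geq 2$. Take the diffeomorphism $f$ constructed above on $T^4$, whose attractor has type $(3,1)$. Take an Anosov automorphism $\mathbf{B}$ of type $(s-3,u-1)$ on a torus $T^l$. Then $f\times\mathbf{B}$ is an $A$-diffeomorphism, and the torus $\Lambda\times T^l$ is an attractor of codimension one and type $(s,u)$. The argument of lemma \ref{nonflat}, with $W^\pm\times T^l$ in place of $W^\pm$, shows that it is wild at all points of the dense set $W^u(p)\times T^l$. Hence it is wild everywhere. $\Box$

\end{document}
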